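# Effect of the dynamical phases on the integrability of resonance clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which clusters of resonant triads stay integrable when their dynamical phases are arbitrary. The answer is complete for all clusters without cycles of fewer than five triads, in particular for all tree-like clusters, whatever their size, connection types and couplings. We prove that (i) two triads sharing one mode are integrable exactly when the connection is of PP- or AA-type and the ratio of the moduli of the couplings is 1, 2 or 1/2; otherwise the extra conservation law available at zero Hamiltonian is lost at every non-zero value of it; (ii) a triad with coupling $2Z$, carrying any number of triads with coupling $Z$ on its three modes, is integrable in the absence of AP-connections, owing to new conservation laws of degrees five and six; (iii) this family and the known stars are the only integrable cases.

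**1. Introduction.** Exact three-wave resonances organize the modes of a dispersive system into clusters of connected triads. A triad $a$ consists of three distinct modes with
$$\omega_{1a}+\omega_{2a}=\omega_{3a},\qquad {\bf k}_{1a}+{\bf k}_{2a}={\bf k}_{3a}.$$
Following [1], $3a$ is its A-mode and $1a,2a$ are its P-modes. The complex amplitudes obey
$$\dot B_{1a}=Z_aB_{2a}^*B_{3a},\quad \dot B_{2a}=Z_aB_{1a}^*B_{3a},\quad \dot B_{3a}=-Z_aB_{1a}B_{2a},\tag{1}$$
with real $Z_a\ne0$. For a mode connecting several triads, the right-hand sides are added. With $B=C\exp({\rm i}\theta)$, the Hamiltonian is
$$I=\sum_a Z_aC_{1a}C_{2a}C_{3a}\sin\varphi_a,$$
where $\varphi_a=\theta_{1a}+\theta_{2a}-\theta_{3a}$ are the *dynamical phases*.

Bustamante and Kartashova [2] found numerically that non-zero dynamical phases shorten the energy exchange, reduce its range and create a slow time scale. They treated two integrable clusters: a triad, and a *butterfly* (two triads with one common mode) with equal couplings. They also showed that the PP-butterfly can be integrated for all couplings if $I=0$ [3].

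For *stars*, in which all triads share one mode, equal couplings are integrable [4,5]. The Painlevé analysis of Menyuk, Chen and Lee [6] also singled out the ratio 2, and Verheest supplied the missing conservation law (CL) [7]. Chaotic behaviour has been reported in other cases; see the review [8]. However, neither the Painlevé test nor simulations prove that further CLs are absent, and we know of no classification beyond stars.

Our aim is to find all clusters which keep the regular evolution studied in [2] for arbitrary phases. We call a cluster of $n$ modes *integrable* if it has $n$ functionally independent CLs in involution which are meromorphic in $B,B^*$ near $B=0$. This admits polynomial, rational and globally real-analytic CLs. A *cycle of length* $\ell\ge2$ is a cyclic sequence of $\ell$ distinct triads, consecutive ones being connected via $\ell$ distinct modes.

**Theorem.** *A finite connected cluster without cycles of length 2, 3 or 4 is integrable if and only if it has no AP-connection and, for some $Z>0$, it is one of the following:*

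- *a star in which every $|Z_a|$ equals $Z$ or $2Z$;*
- *a **propeller**: a central triad with $|Z_a|=2Z$ and any number of further triads (wings) with $|Z_a|=Z$, each wing consisting of one central mode and two modes of its own.*

*In these cases all the CLs can be chosen polynomial.*

Sufficiency for stars is due to [4,5,7]. To our knowledge, the necessity (Secs. 2–4) and the integrability of propellers with wings on two or three modes (Sec. 5) are new.

**2. Triad, case $I\ne0$.** We regard $B$ and $B^*$ as independent complex variables. Put $(x,y)=(B,-B^*)$ for a P-mode and $(x,y)=(B^*,B)$ for an A-mode. Then Sys. (1) becomes symmetric in the three modes:
$$\dot x_i=-Z_ay_jy_l,\qquad \dot y_i=-Z_ax_jx_l.\tag{2}$$
Here and below $(i,j,l)$ is a permutation of $(1,2,3)$. The Poisson bracket is $\{x,y\}=1$, and the Hamiltonian is $H=\sum_a Z_a(x_1x_2x_3-y_1y_2y_3)=2{\rm i}I$.

Fix a triad $a$ and rescale time so that $Z_a=1$. Let $k_1=1,k_2,k_3$ be the cube roots of unity. Since $k_j+k_l=-k_i$ and $k_jk_l=k_i^2$,
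$$x_i=(t^{-1}+k_i)e^{-k_it},\qquad y_i=(t^{-1}-k_i)e^{k_it}\tag{3}$$
solves (2), with $H=2$. As there are no 2-cycles, setting all other modes to zero gives a solution $\gamma(t)$ of the whole cluster.

As there are no 2- or 3-cycles, the equations linearized about $\gamma$ split into a block for $a$, a block for each neighbour of $a$, and zero blocks for the remaining modes. Let a neighbour $b$ have modes $1,4,5$. Its block consists of two copies, exchanged by $4\leftrightarrow5$, of
$$\dot p=\rho\,x_1q,\qquad \dot q=\rho\,y_1p.\tag{4}$$
For a PP- or AA-connection, $(p,q)=(y_5,-x_4)$ and $\rho=Z_b/Z_a$. For an AP-connection, the triad $b$ uses $\pm(y_1,-x_1)$ in place of $(x_1,y_1)$, and we take $(p,q)=(x_4,\mp{\rm i}y_5)$ and $\rho={\rm i}Z_b/Z_a$. The substitution $p=e^{-t/2}(u+v)$, $q=e^{t/2}(u-v)$ gives
$$\dot u=\frac\rho t u+\Big(\frac12-\rho\Big)v,\qquad \dot v=-\frac\rho t v+\Big(\frac12+\rho\Big)u.\tag{5}$$

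We need a version of the Morales-Ruiz–Ramis–Simó theorem [9] in which the Galois group also acts on the exponentials in (3). We prove this version below, following their idea.

Let $\mathcal R$ be the set of germs at $t=1$ of components of solutions of linear systems with coefficients in $\mathbb C[t,1/t]$. It is a ring, closed under integration. The solutions of such a system generate a Picard–Vessiot field $\mathcal L$ over $\mathbb C(t)$. We use two standard facts ([10], Sec. 1.4):

- The Lie algebra $\mathfrak g(\mathcal L)$ of the Galois group consists of the derivations of $\mathcal L$ which vanish on $\mathbb C(t)$ and commute with $d/dt$.
- For Picard–Vessiot fields $\mathcal L\subset\mathcal L'$, the restriction $\mathfrak g(\mathcal L')\to\mathfrak g(\mathcal L)$ is onto.

Let $\Phi(t,\xi)$ be the solution with $\Phi(1,\xi)=\gamma(1)+\xi$. A *variation* is a constant linear combination of Taylor coefficients in $\xi$ of components of $\Phi$.

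All variations lie in $\mathcal R$. Indeed, the block of $a$ has coefficients in $\mathbb C[1/t]$ once the factors $e^{\mp k_it}$ are removed, and so does (5). Hence the fundamental matrix of the linearized system has entries in $\mathcal R$. So does its inverse, because the matrix is symplectic. Higher coefficients follow by variation of constants.

**Lemma.** *If the cluster is integrable, then $[D,D']f=0$ for every such field $\mathcal L$, all $D,D'\in\mathfrak g(\mathcal L)$ and every variation $f\in\mathcal L$.*

*Proof.* By Ziglin's lemma [11], given $n$ independent meromorphic germs, there are $n$ polynomials in them whose lowest homogeneous parts are independent. The equations and the bracket are homogeneous. We therefore obtain $n$ independent *rational* CLs $F_1,\dots,F_n$ in involution.

Extend $D,D'$ along an increasing chain of Picard–Vessiot fields whose union contains all variations. Let them act on series in $\xi$ coefficientwise. Then $D\Phi$ solves the equations linearized about $\Phi$, so $(\partial\Phi/\partial\xi)^{-1}D\Phi$ does not depend on $t$. Thus
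$$D\Phi=X\Phi$$
for a formal vector field $X=\sum X^s(\xi)\,\partial/\partial\xi_s$ with $X^s\in\mathbb C[[\xi]]$.

Let $\Omega$ be the symplectic form. Applying $D$ to $\Phi^*\Omega=\Omega$ shows that $X$ preserves $\Omega$, so $X$ has a formal Hamiltonian $g$. Next, $F_s(\Phi)=F_s(\gamma(1)+\xi)$ in the fraction field of formal series. The right side has constant coefficients, so applying $D$ gives $XF_s(\gamma(1)+\xi)=0$.

The same holds for $D'$, with $X'$ and $g'$. The common kernel of the $dF_s$ is Lagrangian and contains $X$ and $X'$. Hence $\{g,g'\}=0$, and $[D,D']\Phi=-[X,X']\Phi=0$. ∎

**3. Butterfly.** Let $a,b$ be connected triads of an integrable cluster. If $\rho\ne\pm1/2$, Sys. (5) is equivalent to
$$\ddot u=\Big[\frac{\rho(\rho-1)}{t^2}+\frac14-\rho^2\Big]u.\tag{6}$$
Up to a scaling of $t$, this is the normal form of Bessel's equation of order $\rho-1/2$. By Kolchin's theorem [12], its Galois group over $\mathbb C(t)$ is $SL_2(\mathbb C)$ unless $\rho\in\mathbb Z$. (Christov [13] used obstructions of the types met here and in Sec. 4 for normal forms with three degrees of freedom.)

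Let $\mathcal L$ be generated by $e^{t/2}$ and the solutions of (5). By the Lemma, each commutator in $\mathfrak g(\mathcal L)$ annihilates all solutions $p,q$ of (4). It also annihilates $e^{t/2}$, which every $D$ multiplies by a constant. So it annihilates all solutions of (6), and the Lie algebra of (6) is abelian. Therefore
$$\rho\in\mathbb Z\cup\{\pm1/2\}.$$
This excludes AP-connections, for which $\rho$ is imaginary. Exchanging $a$ and $b$ gives the same condition on $1/\rho$. Hence
$$|Z_b/Z_a|\in\{1/2,\,1,\,2\}.\tag{7}$$

For an isolated butterfly, this loss of integrability is entirely an effect of the phases. A butterfly has three quadratic Manley–Rowe CLs, which generate the shifts of the $\theta$'s preserving $\varphi_a$ and $\varphi_b$. By an *extra CL* on a level $I=c$ we mean a rational function of $B,B^*$ which is invariant under these shifts, conserved on the level, and independent there of the quadratic CLs.

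**Corollary.** *A butterfly which is of AP-type or violates (7) has an extra CL on the level $I=0$ and on no other level.*

*Proof.* The case $I=0$ is as in [3]. The connecting mode $B=Ce^{{\rm i}\theta}$ obeys $C^2\dot\theta=-I=0$. Put $s=B_{2a}^*B_{3a}$ if $B=B_{1a}$, and $s=B_{1a}B_{2a}$ if $B=B_{3a}$. By (1), $\dot s$ is a real multiple of $B$. Hence $[{\rm Im}(B^*s)]^2/|B|^2$ is an extra CL.

Suppose that $F$ is an extra CL on $I=c\ne0$. By homogeneity, $F\big((c/I)^{1/3}B\big)$ is an algebraic CL on the whole phase space, independent of $I$ and the quadratic CLs. The elementary symmetric functions of its three conjugates are rational shift-invariant CLs, and at least one of them is independent as well. The butterfly would then be integrable, a contradiction. ∎

**4. Chain of three triads.** Let an integrable cluster contain the triads $a=(1,2,3)$, $b=(1,4,5)$ and $c=(5,6,7)$. We show that
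$$|Z_b|=2|Z_a|.\tag{8}$$

The modes 6 and 7 belong neither to $a$ nor to a neighbour of $a$, since otherwise there would be a cycle of length at most 4. Their linearized equations about $\gamma$ are therefore trivial.

Take $\xi=\varepsilon\xi_0$ such that, at order $\varepsilon$, $(y_5,-x_4)=(p,q)$ solves (4), $y_7=1$, and all other components vanish. Every triad containing mode 6 vanishes at order zero. Among them, only $c$ contains two of the modes $4,5,7$. So the coefficient of $\varepsilon^2$ in $x_6$ is $-Z_c\psi$, where
$$\psi(t)=\int_1^tp(t')\,dt'.$$
Thus $\psi$ is a variation.

If (8) fails, then (7) leaves $\rho=1/2$ or $\rho=1$, the sign of $\rho$ being absorbed in $q$. We choose
$$p=t^{-1/2}e^{-t/2}\quad(\rho=1/2),\qquad p=(t^{-1}-k_3)e^{k_3t}\quad(\rho=1).$$
The first comes from $u=0$ in (5), and the second from $(p,q)=(y_3,-x_2)$ in (3).

In both cases $\dot p/p$ is rational and $p$ is transcendental over $\mathbb C(t)$. Up to elementary terms, $\psi$ is an error function or an exponential integral, so it is not elementary by Liouville's theorem [14]. Hence $p$ and $\psi$ are algebraically independent over $\mathbb C(t)$.

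On the Picard–Vessiot field $\mathbb C(t,p,\psi)$, the derivations
$$D=\partial_\psi,\qquad D'=p\,\partial_p+\psi\,\partial_\psi$$
commute with $d/dt$. But $[D,D']\psi=1$, contrary to the Lemma. This proves (8).

The necessity part of the Theorem follows. If no triad has two connecting modes, the cluster is a star, and (7) allows only the values $Z$ and $2Z$. Otherwise let $b$ have at least two connecting modes. Each neighbour $a$ of $b$ starts a chain with middle triad $b$, so $|Z_a|=|Z_b|/2$. If $a$ had a second connecting mode, (8) would also give $|Z_a|=2|Z_b|$. So the cluster is a propeller.

**5. Propeller.** By changing signs of modes and rescaling time, we give the central triad the coupling 1 and the wings the coupling $1/2$. Write $z=xy$ for each mode. Denoting the outer modes of a wing by 4 and 5, put
$$U_i=-\tfrac12\sum y_4y_5,\quad V_i=-\tfrac12\sum x_4x_5,\quad W_i=\tfrac14\sum(z_4+z_5).\tag{9}$$
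The sums run over the wings attached to the central mode $i$, and may be empty. The non-zero brackets of these *collective variables* are
$$\{x_i,y_i\}=1,\quad\{V_i,U_i\}=W_i,\quad\{W_i,U_i\}=\tfrac12U_i,\quad\{W_i,V_i\}=-\tfrac12V_i.$$
The functions $J_i=W_i^2-U_iV_i$ commute with all of them. We call the sets $J_i={\rm const}$ *leaves*. With $h_i=\frac12(y_iU_i-x_iV_i)$ we have $H=x_1x_2x_3-y_1y_2y_3+2\sum h_i$, and
$$\begin{gathered}\dot x_i=U_i-y_jy_l,\qquad \dot y_i=V_i-x_jx_l,\\ \dot U_i=x_iW_i,\qquad \dot V_i=y_iW_i,\qquad \dot W_i=\tfrac12(y_iU_i+x_iV_i).\end{gathered}\tag{10}$$

Put $m_i=z_i-2W_i$. The differences $m_i-m_j$ are Manley–Rowe CLs. They generate the scalings
$$(x_i,U_i)\to s_i(x_i,U_i),\quad (y_i,V_i)\to s_i^{-1}(y_i,V_i),\quad s_1s_2s_3=1.\tag{11}$$

*CLs of degree five.* Define
$$E_l=W_ih_j+W_jh_i+\tfrac12(x_lU_iU_j-y_lV_iV_j).$$
From (10),
$$\dot h_i=\tfrac12(y_jy_lV_i-x_jx_lU_i),\qquad \dot W_ih_j+\dot W_jh_i=\tfrac12(y_iy_jU_iU_j-x_ix_jV_iV_j).$$
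Differentiating the last term of $E_l$ cancels all these contributions and leaves
$$\dot E_l=\tfrac12(U_1U_2U_3-V_1V_2V_3).\tag{12}$$
The right side does not depend on $l$. Hence $E_1-E_3$ and $E_2-E_3$ are conserved.

*A CL of degree six.* Put
$$P_{il}=W_ix_l+V_iy_j,\quad Q_{il}=W_iy_l+U_ix_j,\quad G_l=x_lU_iU_j+y_lV_iV_j.$$
Then $\dot h_i=\frac12(y_lP_{il}-x_lQ_{il})$, and
$$\dot P_{il}=h_ix_l+W_iU_l+V_iV_j,\qquad \dot Q_{il}=-h_iy_l+W_iV_l+U_iU_j.$$
For $i,i'\ne l$ let
$$T^l_{ii'}=h_ih_{i'}+\tfrac12(P_{il}Q_{i'l}+P_{i'l}Q_{il}).$$
In its derivative the terms containing $h$ cancel, and the remaining ones give
$$\begin{aligned}\dot T^l_{ii}&=2W_i^2\dot W_l+2U_iV_i\dot W_j+W_i(G_j+G_l),\\ 2\dot T^l_{ij}&=4W_iW_j\dot W_l+2U_iV_i\dot W_j+2U_jV_j\dot W_i\\&\quad+W_iG_i+W_jG_j+(W_i+W_j)G_l.\end{aligned}$$
Summing over the three cyclic permutations $(i,j,l)$,
$$\sum_{\rm cyc}(\dot T^l_{ii}-2\dot T^l_{ij})=2\sum_{\rm cyc}J_i\dot W_l-4\frac{d}{dt}(W_1W_2W_3)-2\sum_iW_iG_i.$$
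By (10), $\sum W_iG_i$ is the derivative of $U_1U_2U_3+V_1V_2V_3$. We obtain the CL
$$K=\sum_{\rm cyc}\big(T^l_{ii}-2T^l_{ij}-2J_iW_l\big)+4W_1W_2W_3+2(U_1U_2U_3+V_1V_2V_3).\tag{13}$$

*Involution.* The three new CLs are invariant under (11), so they commute with the $m_i-m_j$ as well as with $H$. Let $\Gamma$ be the bracket of two of them. We show that $\Gamma$ vanishes as a polynomial in all fifteen collective variables, which also covers empty sums in (9).

The polynomial $\Gamma$ is a CL and is invariant under (11). Its degree in the variables $x,y$ is at most 3, since $E_l$ has degree 1 and $K$ has degree 2 in them. The map
$$\sigma:(x,y,U,V,W)\mapsto(-y,-x,V,U,W)$$
reverses the bracket and preserves $E_l$ and $K$. Hence $\Gamma$ is odd under $\sigma$.

Choose rationally independent $\kappa_1,\kappa_2,\kappa_3>0$. Restrict $\Gamma$ to the leaf $W_i=(\kappa_i^4+U_iV_i)^{1/2}$ near its equilibrium $x=y=U=V=0$. Suppose the restriction is non-zero, and let $\Gamma_0$ be its lowest homogeneous part. Then $\Gamma_0$ has the same symmetries and degree bound as $\Gamma$, and is conserved by the linearized flow. That flow is diagonal in the variables
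$$\alpha_i^\pm=U_i\pm\kappa_ix_i,\qquad \beta_i^\pm=V_i\mp\kappa_iy_i,$$
namely $\dot\alpha_i^\pm=\pm\kappa_i\alpha_i^\pm$ and $\dot\beta_i^\pm=\mp\kappa_i\beta_i^\pm$. The map $\sigma$ exchanges $\alpha_i^\pm$ with $\beta_i^\pm$.

In a monomial of $\Gamma_0$, let $d_i^\pm$ be the exponent of $\alpha_i^\pm$ minus that of $\beta_i^\pm$. Conservation gives $\sum\kappa_i(d_i^+-d_i^-)=0$, so $d_i^+=d_i^-$. Invariance under (11) makes $d_i^++d_i^-$ independent of $i$. Thus all six numbers coincide. Since $\Gamma_0$ is odd,
$$\Gamma_0=\sum_{d\ge1}g_d\,(\Pi_\alpha^d-\Pi_\beta^d),$$
where the $g_d$ are polynomials in the products $\alpha_i^\pm\beta_i^\pm$, and
$$\Pi_\alpha=\prod_i(U_i^2-\kappa_i^2x_i^2),\qquad \Pi_\beta=\prod_i(V_i^2-\kappa_i^2y_i^2).$$
So $\Gamma_0$ is divisible by $\Pi_\alpha-\Pi_\beta$, which has degree 6 in $x,y$. This contradicts the bound 3. Hence $\Gamma$ vanishes on all these leaves. They are Zariski dense, so $\Gamma\equiv0$.

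*Independence.* Let $r\ge1$ central modes carry wings. For these modes take $W_i=(w_i^2+U_iV_i)^{1/2}$ with generic $w_i$, and put $\mu_i=z_i-U_iV_i/w_i$. For the others put $w_i=0$ and $\mu_i=z_i$. At the equilibrium, the lowest non-constant terms are
$$\begin{gathered}H\sim2\sum h_i,\qquad E_l\sim w_ih_j+w_jh_i,\\ m_i\sim\mu_i,\qquad K\sim\sum_{\rm cyc}(w_i^2-2w_iw_j)\mu_l.\end{gathered}$$
Let $\Delta=\sum_{\rm cyc}(w_i^2-2w_iw_j)$, which is non-zero for generic $w_i$. The coefficients of $h_1,h_2,h_3$ in $H/2$, $E_1-E_3$, $E_2-E_3$ form the matrix
$$\begin{pmatrix}1&1&1\\-w_2&w_3-w_1&w_2\\w_3-w_2&-w_1&w_1\end{pmatrix},$$
whose determinant is $-\Delta$. The coefficients of the $\mu_l$ in $K$ add up to $\Delta$. So the lowest terms of our CLs span $\mu_1,\mu_2,\mu_3$ and the $r$ non-zero $h_i$. These quadratic forms are functionally independent. Hence $3+r$ of the CLs are independent on a generic leaf.

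The remaining CLs are the standard internal ones. A group of $N_i$ wings on the same mode has $2N_i-1$ of them: the $N_i$ differences $z_4-z_5$, and the values of $J$ for the partial sums (9) over the first $2,\dots,N_i$ wings. Each commutes with $U,V,W$ of every partial sum containing its wings. They therefore commute with each other and with all collective variables.

The internal CLs are independent by induction. A further wing, with contribution $(U'',V'',W'')$, changes $J$ by
$$2WW''-UV''-VU''+(z_4-z_5)^2/16.$$
As a function of the new modes, this is independent of $z_4-z_5$.

Finally, the flows generated by the collective variables preserve the internal CLs and span the tangent spaces of generic leaves. So the two sets of CLs are jointly independent. For $N$ wings their total number is $(3+r)+(2N-r)=2N+3$, the number of modes. The propeller is integrable.

*Stars.* The known integrable stars follow from the same formulas. A propeller with a single wing, on mode 1, is a butterfly with ratio 2. Define $U',V',W'$ by (9) for its modes 2 and 3. Its CLs $H$, $M=z_1-2W_1-2W'$ and
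$$K-\tfrac12J_1(z_3-z_2)=h_1^2+2(W_1^2+U_1V_1)W'-2W_1(U_1V'+V_1U')$$
involve these modes only through $U',V',W'$. They commute and are independent on generic leaves. We may therefore let both sums run over groups of triads. With the internal CLs, a star of $N$ triads then has $3+(2N-2)=2N+1$ CLs. For equal couplings there is a single group, and $H$, $M$ and the $2N-1$ internal CLs suffice. This completes the proof of the Theorem. ∎

**6. Conclusions.** The Theorem bears on the study of dynamical phases in the following ways.

• The phases can do more than modify an integrable motion. For every butterfly outside the list, the extra CL disappears as soon as the phases make $I$ non-zero, however small. Computations with real amplitudes sample only the exceptional level $I=0$.

• The new CLs tie the phases of different triads to the amplitudes. Take the chain $a,b,c$ with $Z_b=2Z_a=2Z_c$, $B_{1a}=B_{1b}$ and $B_{1c}=B_{2b}$. By (12), it conserves
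$$\begin{aligned}-8{\rm i}E_3={}&(C_{3c}^2-C_{2c}^2)\,C_{1a}C_{2a}C_{3a}\sin\varphi_a+(C_{3a}^2-C_{2a}^2)\,C_{1c}C_{2c}C_{3c}\sin\varphi_c\\&+2C_{3b}C_{2a}C_{3a}C_{2c}C_{3c}\sin(\varphi_b-\varphi_a-\varphi_c).\end{aligned}$$
This quantity vanishes identically when the dynamical phases are set to zero. Together with (13), it can also serve to validate numerical schemes.

• The integrability of a tree-like cluster can be read off from its diagram and couplings. For instance, a chain of four or more triads is non-integrable for every choice of couplings and connection types.

• Two questions are not settled here. Non-integrability in our sense does not by itself establish positive entropy. Clusters with cycles of length at most four are not classified; they include further integrable systems, such as the kite of [3] and the matrix three-wave equations (see, e.g., [15]).
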